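# A rule of signs for the limit cycles of Abel equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yu, Huang and Liu proved that $x'=A(t)x^3+B(t)x^2$ has at most three limit cycles when $A,B$ are trigonometric polynomials of degree one. We determine the exact maximum for $x'=A(t)x^p+B(t)x^q$ for all integers $p>q\ge2$: it is 3, 4 or 5, according to parity. This follows from a Descartes rule of signs for limit cycles, valid for a wide class of continuous coefficients. We also prove sharp bounds for equations with lower-order terms, including the complete Abel equation, under a transversality condition.

## 1. Introduction

A solution of a scalar equation on $[0,T]$ is *closed* if $x(0)=x(T)$. Its multiplicity is the order of the corresponding zero of the displacement $d(x_0)=x(T;x_0)-x_0$. A *limit cycle* is an isolated closed solution, and $x=0$ is counted when it is one. We write $\bar f=\int_0^Tf\,dt$.

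Fix integers $p>q\ge2$ and consider
$$x'=A(t)x^p+B(t)x^q. \tag{1}$$
Following [HTV], let $\mathcal H_{p,q}(n,m)$ be the maximum number of limit cycles of (1) when $T=2\pi$ and $A,B$ are trigonometric polynomials of degrees at most $n,m$.

### Previous results

For $(p,q)=(3,2)$ the following is known.

- There is no bound independent of the degrees (Lins Neto [LN]).
- There is at most one nonzero limit cycle if some nonzero linear combination of $A,B$ does not change sign (Álvarez, Gasull and Giacomini [AGG]).
- $\mathcal H_{3,2}(1,1)=3$ (Yu, Huang and Liu [YHL]). This answers Problem 6 of Gasull [G].
- The bound 3 also holds when $A,B$ lie in the span of an extended Chebyshev system $\{f_0,f_1,f_2\}$ with $f_0\ne0$ (Huang, Tian and Zhao [HTZ]). I quote this result from memory and do not use it.

For general $(p,q)$, Huang, Torregrosa and Villadelprat [HTV] obtained lower bounds. Liang and Huang [LH] record the determination of $\mathcal H_{p,q}(n,m)$ as open. The recent preprint [O] on Hilbert's sixteenth problem concerns uniform finiteness rather than exact values. I know of no earlier determination of $\mathcal H_{p,q}(1,1)$ beyond the case $p=2q-1$, which reduces to $(3,2)$ under $x\mapsto x^{q-1}$.

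### New results

**Theorem 1.** For all integers $p>q\ge2$,
$$\mathcal H_{p,q}(1,1)=\begin{cases}3&\text{if $p$ is odd and $q$ is even},\\ 4&\text{if $p$ is even},\\ 5&\text{if $p$ and $q$ are odd}.\end{cases}$$

The upper bounds need only the following condition.

> **(Z)** $A,B$ are continuous on $[0,T]$, and every nontrivial linear combination of them has at most two zeros in $(0,T)$.

This holds for any independent pair in a three-dimensional Chebyshev space, such as $\langle1,\sin t,\cos t\rangle$ or $\langle1,t,t^2\rangle$.

Assume (Z). Put $\sigma=0$ if some nontrivial combination of $A,B$ does not change sign. Otherwise the vector $(B,A)$ turns strictly monotonically, by Lemma 4 below. Put $\sigma=1$ if it turns counterclockwise and $\sigma=-1$ if it turns clockwise.

**Theorem 2 (rule of signs).** Assume (Z), and let
$$\Pi(x)=\bar B\,x^q+\bar A\,x^p+\sigma\,x^{p+q-1}.$$
The number of positive closed solutions of (1), counted with multiplicity, is at most the number of sign changes in the coefficients of $\Pi(x)$. The same holds for negative closed solutions and $\Pi(-x)$.

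Our last theorem allows lower-order terms.

**Theorem 3.** Let $A,B\in C^1$ and $C,D\in C^0$ be $T$-periodic, and suppose $A$ has at most two zeros per period.

**(i)** Suppose $R=AB'-A'B-(p-q)ABC$ never vanishes. Then
$$x'=Ax^p+Bx^q+Cx$$
has at most three positive closed solutions. If $p$ is odd and $q$ is even, it has at most four closed solutions in all.

**(ii)** Suppose $S=AB'-A'B-ABC+\frac29B^3+3A^2D$ never vanishes. Then
$$x'=Ax^3+Bx^2+Cx+D$$
has at most four closed solutions.

All these bounds are attained with $A,B$ of degree one, $C$ constant and $D=0$.

Up to normalization, $S$ is Liouville's classical relative invariant. In the essential case of [YHL], the one not covered by [AGG], the function $AB'-A'B$ has no zeros. In that case (i) admits every continuous $C$ with $(p-q)|ABC|<|AB'-A'B|$. Theorem 3 makes no claim when the relevant function $R$ or $S$ has zeros.

**Method.** From [YCL] and [YHL] we borrow the idea of comparing the increasing and decreasing arcs of a closed solution. Those papers use it to bound the multiplicity of a single cycle, and then deform parameters. We apply it to several solutions at once. The key new step is identity (5), which shows that the relative position of two closed solutions determines their stability.

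## 2. The stability of closed solutions

**Lemma 4.** Assume (Z), and suppose every nontrivial combination of $A,B$ changes sign. Then $V=(B,A)$ does not vanish on $(0,T)$. Its continuous argument $\theta$ is strictly monotone and varies by at most $2\pi$.

*Proof.* Suppose $V(t_0)=0$ with $0<t_0<T$. Then each line through the origin contains $V(t)$ for at most one other $t\in(0,T)$. So $V$ has no other zero there. On $(0,t_0)$ and $(t_0,T)$ its direction traces open arcs $J_1,J_2$ of length at most $\pi$, and $J_2$ misses $J_1\cup(-J_1)$. Thus $J_2$ lies in a gap between $J_1$ and $-J_1$, and $J_1\cup J_2$ lies in a closed half-circle. This gives a combination that does not change sign, a contradiction.

Suppose next that $\theta$ has a local maximum at $t_0$; a minimum is treated similarly. The combination $|V|\sin(\theta-\theta(t_0))$ is negative in a punctured neighbourhood of $t_0$, and is positive somewhere else. For small $\epsilon>0$, the combination $|V|\sin(\theta-\theta(t_0)+\epsilon)$ then has at least three zeros, contrary to (Z).

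Hence $\theta$ is strictly monotone. If it varied by more than $2\pi$, some combination would again have three zeros. ∎

For the rest of this section, assume (Z) and consider
$$y'=B(t)+A(t)\varphi(y),\qquad y\in I, \tag{2}$$
where $I$ is an open interval and
$$\varphi\in C^3(I),\qquad \varphi'>0,\qquad \kappa'>0\quad\text{for }\kappa=\varphi''/\varphi'.$$
Extend $A$, $B$ and all closed solutions periodically. The coefficients may jump on $T\mathbb Z$. The return map has derivative $e^{\Lambda(y)}$ at a closed solution $y$, where
$$\Lambda(y)=\int_0^TA\,\varphi'(y)\,dt.$$

The case $\sigma=0$ is an adaptation of [AGG].

**Proposition 5.** If $\sigma=0$, then (2) has at most one closed solution $y$. If it exists, then $\Lambda(y)\neq0$, $\bar A\ne0$, and $\bar B+\varphi(s_0)\bar A=0$ for some $s_0\in I$.

*Proof.* Suppose first that $A$ does not change sign. Then $\Lambda(y)\ne0$ and $\bar A\neq0$. The identity $\bar B+\int_0^TA\varphi(y)\,dt=0$ gives uniqueness, because distinct solutions are ordered. It also gives $s_0$, by the mean value theorem.

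Otherwise $g=B+\lambda A$ does not change sign for some $\lambda$. For a closed solution $y$, the periodic function $v=\varphi(y)-\lambda$ satisfies
$$v'=\varphi'(y)(Av+g).$$
After multiplication by a positive integrating factor, $v$ becomes strictly monotone on $\mathbb R$. Since $v$ is periodic, it cannot vanish. Integrating $v'/v$ and $y'/v$ over a period gives
$$\Lambda(y)=-\int_0^T\frac{\varphi'(y)\,g}{v}\,dt\ne0,\qquad \bar A=-\int_0^T\frac gv\,dt\ne0.$$
For two distinct solutions the functions $1/v$ are continuous and nowhere equal, so the second identity gives uniqueness. By the mean value theorem it also gives $(\varphi(s_0)-\lambda)\bar A=-\bar g$ for some $s_0$, which is the last assertion. ∎

**Proposition 6.** Let $\sigma=1$, and let $y$ be a closed solution of (2).

**(a)** $\bar B+\varphi(s_0)\bar A<0$ for some $s_0\in I$.

**(b)** If $z$ is another closed solution, then $\Lambda(z)$ is nonzero and has the sign of $z-y$.

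**(c)** If $\Lambda(y)=0$, then the return map has positive second derivative at $y(0)$.

*Proof.* **Step 1: $y$ has two monotone arcs.** For $s\in I$ put $g_s=B+A\varphi(s)$. On the circle $\mathbb R/T\mathbb Z$, the number of sign changes of $g_s$ is even and at most three, hence at most two.

We have $(y-s)'=c(t)(y-s)+g_s$ with $c$ bounded. An integrating factor shows that $g_s$ changes sign strictly between any two times at which $y=s$. So $y$ takes each value at most twice on the circle. It therefore increases strictly from its minimum $m$ to its maximum $M$, and then decreases strictly back to $m$.

Let $\tau_+(s)$ and $\tau_-(s)$ be the inverse functions of the increasing arc and of the following decreasing arc. For $m<s<M$ we have $\tau_+<\tau_-<\tau_++T$. For any function $f(t)$ write $f_\pm(s)=f(\tau_\pm(s))$.

By Lemma 4, every zero of $g_s$ outside $T\mathbb Z$ is a sign change. Both sign changes lie in the open arcs between $\tau_+(s)$ and $\tau_-(s)$. Hence
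$$y'(\tau_+(s))>0>y'(\tau_-(s))\qquad\text{for } s\in(m,M)\setminus\{y(0)\}.$$
Thus $\tau_\pm$ are continuous, monotone, and $C^1$ off a finite set, so they are absolutely continuous. Pointwise formulas in $s$ are understood off that finite set.

**Step 2: a function with one sign change.** Put $u_\pm=A_\pm\,d\tau_\pm/ds$ and $\nu=u_+-u_-$. These functions are integrable. Since $y'(\tau_\pm)=B_\pm+A_\pm\varphi(s)$,
$$\nu=\frac{B_+A_--A_+B_-}{|y'(\tau_+)\,y'(\tau_-)|}=\frac{|V_+||V_-|\sin(\theta_--\theta_+)}{|y'(\tau_+)\,y'(\tau_-)|}.$$
Here $\theta$ is extended by $\theta(t+T)=\theta(t)+2\pi$, and it is strictly increasing by Lemma 4. The angle $\theta_--\theta_+$ lies in $(0,2\pi)$ and decreases strictly with $s$. So there is $s_0\in[m,M]$ such that
$$\nu<0\ \text{ on }(m,s_0),\qquad \nu>0\ \text{ on }(s_0,M). \tag{3}$$

Integrating (2) over a period now gives
$$\bar B+\varphi(s_0)\bar A=\int_0^TA\,[\varphi(s_0)-\varphi(y)]\,dt=\int_m^M\nu(s)\,[\varphi(s_0)-\varphi(s)]\,ds<0.$$
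This proves (a).

**Step 3: the closed curve $(y,z)$ is simple.** From $z'=y'+A[\varphi(z)-\varphi(y)]$ we get
$$\frac{dz_\pm}{ds}=1+u_\pm[\varphi(z_\pm)-\varphi(s)].$$
The difference $\delta=z_+-z_-$ vanishes at $m$ and $M$, and satisfies
$$\frac{d\delta}{ds}=u_-[\varphi(z_+)-\varphi(z_-)]+\nu\,[\varphi(z_+)-\varphi(s)].$$
The first term is $\delta$ times an integrable function. So for some positive continuous $E$ on $[m,M]$,
$$\frac{d}{ds}(E\delta)=E\,\nu\,[\varphi(z_+)-\varphi(s)].$$
If $z>y$, then by (3) the function $E\delta$ first decreases strictly and then increases strictly. If $z<y$, it does the opposite. Since it vanishes at both ends,
$$z_--z_+\ \text{ has the sign of }z-y\text{ throughout }(m,M). \tag{4}$$

**Step 4: the stability of $z$.** For $w\ne s$ define
$$Q(s,w)=\frac{\varphi'(w)-\varphi'(s)}{\varphi(w)-\varphi(s)}.$$
This is a chord slope of $\varphi'\circ\varphi^{-1}$. That function is strictly convex, because its derivative is $\kappa\circ\varphi^{-1}$. Hence $Q$ is strictly increasing in $w$.

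Direct differentiation gives
$$\frac d{dt}\log|\varphi(z)-\varphi(y)|=A\varphi'(z)+Q(y,z)\,y'.$$
Integrating over a period,
$$\Lambda(z)=\int_m^M\big[Q(s,z_-(s))-Q(s,z_+(s))\big]\,ds. \tag{5}$$
Together with (4), this proves (b).

**Step 5: multiplicity.** This step follows [YHL]. If $\Lambda(y)=0$, then $h(t)=\int_0^tA\varphi'(y)$ is periodic. The function $h_+-h_-$ vanishes at $m$ and $M$ and has derivative $\nu\varphi'$. By (3), $h_+<h_-$ on $(m,M)$. The second variational equation gives the second derivative of the return map as
$$\int_0^TA\varphi''(y)e^h\,dt=\int_0^T\kappa(y)\,(e^h)'\,dt=\int_m^M\kappa'(s)\,(e^{h_-}-e^{h_+})\,ds>0.$$
This proves (c). ∎

## 3. Proofs of Theorems 1 and 2

On $x>0$, the increasing substitution $y=x^{1-q}/(1-q)$ turns (1) into (2), with
$$I=(-\infty,0),\qquad \varphi(y)=x^{p-q}=((1-q)y)^{-k},\qquad k=\frac{p-q}{q-1}>0.$$
Here $\varphi>0$ and $\varphi'>0$. Also $\kappa=-(k+1)/y$, so $\kappa'>0$.

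For small $x_0\neq0$ of either sign, $x(t)=x_0+x_0^q\int_0^tB+O(|x_0|^{q+1})$. Insert this in $y(T)-y(0)=\bar B+\int_0^TAx^{p-q}\,dt$, and use $dy/dx=x^{-q}$. We find that $d(x_0)$ has the sign of
$$\bar Bx_0^q+\bar Ax_0^p+(p-q)J\,x_0^{p+q-1}+O(|x_0|^{p+q}),\qquad J=\int_0^TA(t)\int_0^tB(\tau)\,d\tau\,dt. \tag{6}$$

**Proof of Theorem 2.** The substitution $x\mapsto-x$ multiplies $B$, $A$, $\sigma$ by $(-1)^{q-1}$, $(-1)^{p-1}$, $(-1)^{p+q}$ respectively. It therefore replaces $\Pi(x)$ by $-\Pi(-x)$. Time reversal replaces $\Pi$ by $-\Pi$. So it suffices to treat positive solutions with $\sigma\in\{0,1\}$. Let $Z$ be their number, counted with multiplicity.

If $\sigma=0$, Proposition 5 gives $Z\le1$, and $\bar A\bar B<0$ when $Z=1$.

Let $\sigma=1$. If $y_1<y_2<y_3$ were closed solutions, Proposition 6(b) would give both $\Lambda(y_2)>0$ and $\Lambda(y_2)<0$. So there are at most two. If there are two, both are simple and the lower one is attracting. If there is only one, its multiplicity is at most two, by (c). Thus $Z\le2$.

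If $Z\ge1$, then (a) shows that $\bar A$ or $\bar B$ is negative. So $(\bar B,\bar A,1)$ has at least one sign change.

If $Z=2$, then (b) or (c) shows that $d>0$ just below the lowest positive closed solution. Between that solution and $0$, the function $d$ is defined and has no zeros. Hence $d(x_0)>0$ for small $x_0>0$. By (6), either $\bar B>0$, or $\bar B=0$ and $\bar A\ge0$. Combined with (a), this forces $\bar B>0>\bar A$. So $(\bar B,\bar A,1)$ has two sign changes. ∎

**Proof of Theorem 1.** Let $e(j)=1$ for odd $j$ and $e(j)=2$ for even $j$. The asserted value is
$$1+e(p-q)+e(q-1).$$

*Upper bound.* If $A,B$ are linearly dependent, the equation has the form $x'=g(t)f(x)$. Its return map is a restriction of the time-$\bar g$ flow of $f$. So either there are no limit cycles, or they are real zeros of the binomial $f$. There are at most three of these.

If $A,B$ are independent, then (Z) holds and Theorem 2 applies. Two consecutive nonzero terms of $\Pi$ whose exponents differ by $j$ contribute at most $e(j)$ sign changes to $\Pi(x)$ and $\Pi(-x)$ together. If all three coefficients are nonzero, the total is therefore at most $e(p-q)+e(q-1)$. Otherwise it is at most $2$. Adding the solution $x=0$ gives the bound.

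*Lower bound.* We use the standard successive bifurcation from $x=0$. Take
$$A=a_0+\sin t,\qquad B=b_0+\cos t.$$
For $a_0=b_0=0$ we have $J=\pi$. Using (6), make the following choices in order.

1. Choose $x_1>0$ so small that $d$ has the sign of $x^{p+q-1}$ at $\pm x_1$.
2. Choose $a_0<0$ so small that these signs persist. Then choose $x_2\in(0,x_1)$ so that $d$ has the sign of $-x^p$ at $\pm x_2$.
3. Choose $b_0>0$ so small that all four signs persist. Then choose $x_3\in(0,x_2)$ so that $d$ has the sign of $x^q$ at $\pm x_3$.

Now $d$ has two positive zeros. It has a zero in $(-x_1,-x_2)$ if $q-1$ is even, and one in $(-x_2,-x_3)$ if $p-q$ is even. With $x=0$, this gives the required number of closed solutions. They are all isolated, by Theorem 2. ∎

## 4. Equations with lower-order terms

Both parts of Theorem 3 rest on one comparison lemma, whose setting is as follows.

Let $a(t)$ be continuous and periodic, with exactly two zeros per period, and changing sign at both. Let $t\mapsto(s,\rho,\eta)$ be a periodic $C^1$ curve in a convex open set $\Omega\subset\mathbb R^3$. Let $\chi(t)$ be periodic and $C^1$ where $a\ne0$. Assume that $\chi$ tends to $-\infty$ just after each zero of $a$, and to $+\infty$ just before it.

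Where $a\ne0$, suppose that
$$\frac{s'}a>0,\qquad \rho'=s'\,[f(s,\rho)+g(s,\rho)\chi],\qquad \eta'=s'\,K(s,\rho,\eta),\qquad \chi'>a\,\Phi(\chi). \tag{7}$$
Here $f,g,K$ are $C^1$ on $\Omega$, with $g>0$ and $\partial_\rho K\ne0$ everywhere. The function $\Phi$ vanishes at some number $\chi_0$.

Let $[m,M]$ be the range of $s$. Parametrize the arcs $\{a>0\}$ and $\{a<0\}$ by $s$, and mark quantities on them by the subscripts $+$ and $-$.

**Lemma 7.** There is an interval $[s_1,s_2]\subset(m,M)$, with $s_1<s_2$, having the following properties.

**(a)** $\rho_+\ge\rho_-$ on it, with equality at both ends. Moreover $\chi_+(s_1)\ge\chi_-(s_1)$ and $\chi_+(s_2)\le\chi_-(s_2)$.

**(b)** Either $\chi_+,\chi_-\ge\chi_0$ throughout the interval, or $\chi_+,\chi_-<\chi_0$ throughout it.

**(c)** There is no $C^1$ function $r=r(s,\rho)$ satisfying an equation $r'=a\,G(r,\chi)$ in which $G$ has one and the same strict sign on both pieces of the curve over $[s_1,s_2]$.

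*Proof.* (a) Put $\delta=\rho_--\rho_+$ and $\zeta=\eta_--\eta_+$. Both vanish at $m$ and $M$. The limits of $\chi$ give $d\delta/ds\to+\infty$ at $m$ and $d\delta/ds\to-\infty$ at $M$. So $\delta>0$ near both ends of $(m,M)$.

Since $\Omega$ is convex,
$$\frac{d\zeta}{ds}=k_1\zeta+k_2\delta,$$
where $k_1,k_2$ are continuous on $[m,M]$ and $k_2$ never vanishes. If $\delta\ge0$ everywhere, variation of constants would give $\zeta(M)\ne0$.

So we may take a component $(s_1,s_2)$ of $\{\delta<0\}$. At its endpoints, $d\delta/ds=g\,(\chi_--\chi_+)$. This derivative is $\le0$ at $s_1$ and $\ge0$ at $s_2$, which proves (a).

(b) We have $\chi'>0$ whenever $\chi=\chi_0$. So, as $s$ increases, $\chi_+$ can meet $\chi_0$ only by crossing upward, and $\chi_-$ only by crossing downward.

Suppose $\chi_+(s_2)\ge\chi_0$. By (a), $\chi_-(s_2)\ge\chi_0$, so $\chi_-\ge\chi_0$ on the whole interval. By (a) again, $\chi_+(s_1)\ge\chi_0$, so $\chi_+\ge\chi_0$ on the whole interval.

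Suppose instead $\chi_+(s_2)<\chi_0$. Then $\chi_+<\chi_0$ on the whole interval. By (a), $\chi_-(s_1)<\chi_0$, so $\chi_-<\chi_0$ on the whole interval.

(c) Suppose such an $r$ exists. Replacing $r$ by $-r$ if necessary, assume $G>0$. Then $r$ increases with $s$ on both pieces, and by (a) it runs over the same interval $[r_1,r_2]$ on each. With $r$ as the parameter,
$$\frac{d\chi_+}{dr}>\frac{\Phi(\chi_+)}{G(r,\chi_+)},\qquad \frac{d\chi_-}{dr}<\frac{\Phi(\chi_-)}{G(r,\chi_-)}.$$
So $\chi_+-\chi_-$, as a function of $r$, has positive derivative at each of its zeros. It is nonnegative at $r_1$, hence positive at $r_2$. This contradicts (a). ∎

Time reversal changes the signs of $R$ and $S$. We may therefore take them positive in the proofs below.

### Proof of Theorem 3(i)

Suppose there are four positive closed solutions, or that $p$ is odd, $q$ is even and there are four nonzero closed solutions. In the second case we use $x\mapsto-x$, if necessary, to make at least two of them positive. Then we arrange $R>0$.

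In both cases $y=x^{1-q}$ satisfies
$$y'=(1-q)\,[A\psi(y)+B+Cy],\qquad \psi(y)=\operatorname{sgn}(y)\,|y|^{-k},\qquad k=\frac{p-q}{q-1}.$$
Let $y_1<y_2$ be the two smallest positive solutions among the four transformed ones. Call the other two $z$ and $w$. Thus $z>y_2$ or $z<0$.

**Normalization.** Put $\Delta=y_2-y_1$ and
$$\rho=\frac{y_1}\Delta,\quad \xi=\frac{z-y_1}\Delta,\quad \eta=\frac{w-y_1}\Delta,\quad \chi=\frac BA\,y_1^k,\quad a=(1-q)Ay_1^{-k-1},\quad b=a\rho^{k+1}.$$
Define
$$N(\rho)=\psi(\rho)-\psi(\rho+1)>0,\qquad F(\rho,\xi)=\psi(\rho+\xi)-\psi(\rho)+\xi N(\rho).$$
We have $y_1'/y_1=a(1+\chi)+(1-q)C$ and $\Delta'/\Delta=-bN+(1-q)C$. It follows that
$$\xi'=bF(\rho,\xi),\qquad \eta'=bF(\rho,\eta),\qquad \rho'=b\,[\rho^{-k}(1+\chi)+\rho N], \tag{8}$$
$$\chi'=ka\chi(1+\chi)+\omega,\qquad \omega=\frac{y_1^kR}{A^2}>0. \tag{9}$$
For any other solution $y$, the ratio $r=y/y_1$ satisfies
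$$r'=a\,[\psi(r)-1+(1-r)(1+\chi)]. \tag{10}$$

**The hypotheses of Lemma 7.** If $\xi>1$, then $F(\rho,\xi)>0$, by strict convexity of $\psi$ on $(0,\infty)$. If $\rho+\xi<0$, all three terms of $F$ are negative. So $s=\operatorname{sgn}(z)\,\xi$ satisfies $s'=b\,|F(\rho,\xi)|$.

Since $s$ is periodic, $A$ changes sign and thus has exactly two zeros. At each of them $-A'B=R>0$. This gives the required infinite limits of $\chi$.

Let $\Omega$ be the set of $(s,\rho,\eta)$ for which $0,\rho,\rho+1,\rho+\xi,\rho+\eta$ are in the same order as $0,y_1,y_2,z,w$. It is open and convex. By (8) and (9), the relations (7) hold with
$$K=\frac{F(\rho,\eta)}{|F(\rho,\xi)|},\qquad \Phi(\chi)=k\chi(1+\chi),\qquad \chi_0=-1.$$

It remains to check that $\partial_\rho K\neq0$. The number $F(\rho,\xi)$ is the error at $\rho+\xi$ of the affine interpolant of $\psi$ with nodes $\rho,\rho+1$. Likewise $\partial_\rho F$ is the interpolation error of $\psi'$. If $\partial_\rho K=0$, then for some constant $c$ the function $\psi'-c\psi$ agrees with an affine function at the four distinct nonzero points $\rho,\rho+1,\rho+\xi,\rho+\eta$.

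However, $\psi',\psi,1,y$ have increasing exponents $-k-1,-k,0,1$ and alternating parities. So the coefficient sequences of a combination on $y>0$ and on $y<0$ have at most three sign changes in total. By Descartes' rule for real exponents, a nontrivial combination has at most three nonzero real zeros. Hence $\partial_\rho K\ne0$.

**The contradiction.** Take $[s_1,s_2]$ from Lemma 7. By part (b) of the lemma, there are three cases.

*Case 1: $\chi_\pm\ge-1$.* For $r=y_2/y_1=1+1/\rho>1$, the bracket in (10) is negative. This contradicts Lemma 7(c).

*Case 2: $\chi_\pm<-1$ and $z<0$.* For $r=z/y_1=1+\xi/\rho<0$, the bracket in (10) is again negative. This contradicts Lemma 7(c).

*Case 3: $\chi_\pm<-1$ and $z>y_2$.* Now $s=\xi>1$, and
$$\frac FN=s-1-\frac{\int_1^s\big(\frac{\rho+1}{\rho+u}\big)^{k+1}du}{\int_0^1\big(\frac{\rho+1}{\rho+u}\big)^{k+1}du}.$$
In the last fraction the numerator increases with $\rho$ and the denominator decreases. So the positive function $N/F$ increases with $\rho$.

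Put $\lambda=-\chi\rho^{-k}>0$. By (8) and (9),
$$(\log\lambda)'=-kbN+\frac{\omega}{\chi}<-kbN.$$
Divide by $s'=bF$, which is positive on the $+$ arc and negative on the $-$ arc. Since $\rho_+\ge\rho_-$, we obtain
$$\frac d{ds}\log\frac{\lambda_-}{\lambda_+}>k\left[\frac{N(\rho_+)}{F(\rho_+,s)}-\frac{N(\rho_-)}{F(\rho_-,s)}\right]\ge0.$$
But Lemma 7(a) gives $\lambda_-/\lambda_+\ge1$ at $s_1$ and $\lambda_-/\lambda_+\le1$ at $s_2$. This is a contradiction. ∎

### Proof of Theorem 3(ii)

Assume $S>0$, and suppose $x_1<\dots<x_5$ are closed solutions. Put
$$\mu=\frac{x_2+x_3}2,\qquad \ell=\frac{x_3-x_2}2,\qquad \xi=\frac{x-\mu}\ell.$$
The equation for $\xi$ is cubic and has the constant solutions $\pm1$. Comparing its two leading coefficients gives
$$\xi'=a(\xi^2-1)(\xi+\chi),\qquad a=A\ell^2,\qquad \chi=\frac{3\mu+B/A}{\ell}. \tag{11}$$
The other three solutions become $u<-1$ and $1<v<w$.

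Along the curve $x=-B/(3A)$ we have
$$Ax^3+Bx^2+Cx+D-x'=\frac{S}{3A^2}.$$
In the new coordinate this curve is $\xi=-\chi/3$, and the same identity reads
$$\chi'=2a\chi\Big(1-\frac{\chi^2}9\Big)+\frac{S}{A^2\ell}. \tag{12}$$
So the last relation in (7) holds with $\chi_0=0$.

For $|\xi|>1$ let $L(\xi)=\frac12\log\frac{\xi-1}{\xi+1}$, so that $dL/d\xi=1/(\xi^2-1)$ and $\xi=-\coth L$. Put
$$s=L(v)-L(u),\qquad \rho=L(v),\qquad \eta=L(w)-L(v).$$
These are coordinates on $\{u<-1,\ 1<v<w\}$, with convex range $\Omega=\{s<\rho<\rho+\eta<0\}$. By (11),
$$s'=a(v-u),\qquad \rho'=s'\,\frac{v+\chi}{v-u},\qquad \eta'=s'K,\qquad K=\frac{w-v}{v-u}.$$
Here $u$ and $v$ depend only on $(s,\rho)$. For each of $\xi=u,v,w$ we have $\partial_\rho\xi=\xi^2-1$. Therefore
$$\partial_\rho\log K=(w+v)-(v+u)=w-u>0.$$
Since $s$ is periodic, $A$ has exactly two zeros and changes sign at both.

We now check the limits of $\chi$. At the zeros of $A$, the condition $S\neq0$ forces $B\ne0$. So the continuous function $a\chi=\ell(3A\mu+B)$ is nonzero there. Thus $|\chi|\to\infty$ at these points, and $\chi$ changes sign across them.

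Integrate $\xi'/[\xi(\xi^2-1)]=a+a\chi/\xi$ over a period for $\xi=v$ and $\xi=u$, and subtract:
$$\int_0^Ta\chi\Big(\frac1v-\frac1u\Big)dt=0.$$
Since $1/v-1/u>0$, the function $\chi$ has a zero on one of the two arcs. By (12), $\chi'>0$ at every zero of $\chi$. So $\chi$ runs from $-\infty$ to $+\infty$ on that arc. Because $\chi$ changes sign across the zeros of $A$, it does the same on the other arc.

Lemma 7 now applies. If $\chi_\pm\ge0$ on $[s_1,s_2]$, take $r=v$, for which $(r^2-1)(r+\chi)>0$. If $\chi_\pm<0$, take $r=u$, for which $(r^2-1)(r+\chi)<0$. In either case (11) contradicts Lemma 7(c). ∎

### Sharpness in Theorem 3

Take $A=a_0+\sin t$ and $B=b_0+\cos t$ as in the proof of Theorem 1, with $a_0,b_0$ small. The displacement has signs $+,-,+$ at the positive points $x_3<x_2<x_1$ chosen there.

Let $D=0$, and let $C$ be a negative constant so small that these signs persist. The displacement is now negative just to the right of $0$. So there are three positive closed solutions, in addition to $x=0$. Finally, $R$ is uniformly close to $-1$, and $S$ is uniformly close to $-1+\frac29\cos^3t$. Neither vanishes. ∎

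## References

[AGG] M. J. Álvarez, A. Gasull, H. Giacomini, *A new uniqueness criterion for the number of periodic orbits of Abel equations*, J. Differential Equations 234 (2007); arXiv:math/0602468.

[G] A. Gasull, *Some open problems in low dimensional dynamical systems*, arXiv:2012.02524.

[HTV] J. Huang, J. Torregrosa, J. Villadelprat, *On the number of limit cycles in generalized Abel equations*, SIAM J. Appl. Dyn. Syst. 19 (2020), 2343–2370.

[HTZ] J. Huang, R. Tian, Y. Zhao, *A Chebyshev criterion for at most two non-zero limit cycles in Abel equations*, preprint.

[LH] H. Liang, J. Huang, *Bifurcation of limit cycles in a class of piecewise smooth generalized Abel equations with two asymmetric zones*, arXiv:2603.25149.

[LN] A. Lins Neto, *On the number of solutions of the equation $dx/dt=\sum_{j=0}^na_j(t)x^j$, $0\le t\le1$, for which $x(0)=x(1)$*, Invent. Math. 59 (1980), 67–76.

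[O] OpenAI, *Uniform bounds for planar polynomial limit cycles*, preprint, September 2026, github.com/openai/math.

[YCL] X. Yu, H. Chen, C. Liu, *The number of limit cycles of Josephson equation*, arXiv:2304.13528.

[YHL] X. Yu, J. Huang, C. Liu, *Maximum number of limit cycles for Abel equation having coefficients with linear trigonometric functions*, J. Differential Equations 410 (2024); arXiv:2309.00510.
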